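\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\EE}{\mathbb E}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\Cc}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\gf}{\textup{(\texttt{gf})}}
\newcommand{\GF}{\textup{(\texttt{GF})}}
\newcommand{\Hyp}{\textup{(\texttt{Hyp})}}
\newcommand{\VF}[1]{\textup{(\texttt{VF})}\ensuremath{{}_{#1}}}
\newcommand{\Mid}{\textup{(\texttt{Mid})}}
\newcommand{\Ult}{\textup{(\texttt{Ult})}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
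\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Hyperbolicity and volume of convex cores]{On the hyperbolicity and the volume of convex cores in round convex projective geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blayac and Marquis showed, with lattices of $\SL_2(\R)$ acting on $\RP^4$, that the hyperbolicity and the volume of the convex core of a weakly geometrically finite group can depend on the invariant round domain. We study this dependence for all such groups, in all dimensions. We prove that hyperbolicity implies finite volume, and not conversely. The core is hyperbolic in every invariant round domain if and only if no parabolic element has a Jordan block of size greater than $3$. It is hyperbolic in some invariant round domain if and only if the matrix norm is quasi-ultrametric on each cusp group. We settle the same questions for the volume when the cusps have rank one, and we construct a group for which the neighborhoods of the core have infinite volume in every invariant round domain.
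\end{abstract}

\maketitle

\section{Introduction}

An open subset $\Om$ of $\RP^d$ is \emph{round} if it is convex and bounded in an affine chart, and its boundary is $C^1$ and contains no nontrivial segment. Let $\G$ be a discrete group of projective transformations preserving $\Om$, with limit set $\Lambda$. We always assume that $\G$ is nonelementary, i.e.\ that $\Lambda$ is infinite. We write $\Cc$ for the convex hull of $\Lambda$ in $\Om$, so that $\Cc/\G$ is the convex core. Distances and volumes are those of the Hilbert metric of $\Om$.

In real hyperbolic geometry, geometric finiteness can be read from the action on $\Lambda$, from the shape of the cusps, or from the volume. Crampon--Marquis \cite{CM} carried these definitions over to round domains, where they no longer agree (they are recalled below). By the Erratum \cite{Err}, strong geometric finiteness \GF{} implies both \gf\&\Hyp{} and \VF1, and each of these two conditions implies weak geometric finiteness \gf. Blayac--Marquis \cite[Th.\,1.1]{BM} proved that none of these four implications can be reversed. They let a noncocompact lattice of $\SL_2(\R)$ act on binary quartics. In one invariant round domain the core is hyperbolic and has finite volume, and in another it has neither property.

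This leaves two questions. How do the two intermediate conditions compare? And for which groups do they depend on the domain? Our first result completes the diagram of implications.

\begin{theorem}\label{thm:chain}
The condition \gf\&\Hyp{} implies \VF R for every $R>0$. Hence
\[
\GF\ \Longrightarrow\ \gf\&\Hyp\ \Longrightarrow\ \VF1\ \Longrightarrow\ \gf .
\]
In each dimension $d\geq4$, none of these implications can be reversed. If $d\leq3$, the last three conditions are equivalent.
\end{theorem}

The set $\Lambda$ and the conditions \gf{} and \GF{} do not depend on the invariant round domain \cite[\S1]{BM}. Call \emph{cusp group} the stabiliser of a parabolic point. We represent elements of $\G$ by matrices of determinant $\pm1$, and Jordan blocks are taken over $\mathbb C$. A cusp group $P$ is \emph{quasi-ultrametric} if there is $C$ such that
\begin{equation}\tag{\texttt{Ult}}
\|\g\eta\|\leq C\max(\|\g\|,\|\eta\|)\qquad\text{for all }\g,\eta\in P .
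\end{equation}

\begin{theorem}\label{thm:main}
Let $\G$ be a group satisfying \gf{} on a round domain of $\RP^d$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \Hyp{} holds in \emph{every} $\G$-invariant round domain if and only if no element of a cusp group has a Jordan block of size greater than $3$.
\item \Hyp{} holds in \emph{some} $\G$-invariant round domain if and only if every cusp group satisfies \Ult.
\item Suppose that the condition of \textup{(b)} holds and that of \textup{(a)} fails. Then in some $\G$-invariant round domain \VF R holds for every $R>0$ and \Hyp{} fails.
\item Suppose that a virtually cyclic cusp group contains an element with a Jordan block of size greater than $3$. Then in some $\G$-invariant round domain \VF R fails for every $R>0$. If $\Lambda$ spans $\RP^d$, one can arrange that $\Cc/\G$ itself has infinite volume.
\end{enumerate}
\end{theorem}

Virtually cyclic cusp groups satisfy \Ult. So if all cusp groups are virtually cyclic, there are exactly two possibilities. Either all Jordan blocks in the cusp groups have size at most $3$, and the core is hyperbolic and of finite volume in every domain. Or the same group displays all three behaviors allowed by Theorem~\ref{thm:chain}. The groups of \cite{BM} are of the second kind, and (c) is new for them too. For cusps of higher rank, both halves of this description of the volume break down.

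\begin{theorem}\label{thm:examples}
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a group satisfying \gf{} on a round domain of $\RP^{24}$ for which \VF R fails for every $R>0$, in \emph{every} invariant round domain.
\item There is a group satisfying \gf{} on a round domain of $\RP^{45}$, with a Jordan block of size $5$ in a cusp group, for which \VF R holds for every $R>0$, in \emph{every} invariant round domain.
\end{enumerate}
\end{theorem}

Thus the failure of \VF1, which in \cite{BM} comes from the choice of the domain, can be forced by the group. We do not obtain a criterion for finite volume that covers cusps of all ranks, and we have not tried to optimise the dimensions $24$ and $45$.

Let us describe the proofs. We first show that \Hyp{} holds exactly when the midpoint of $[o,\g o]$ stays close to the ray from $o$ to the parabolic point, as $\g$ ranges over a cusp group. This gives the finiteness of the volume. Under \Ult, we can enlarge the domain until the midpoint condition holds. In the other direction we follow the idea of \cite{BM}, which is to shrink the domain deep in the cusps. The explicit $\SL_2(\R)$-geometry used there is replaced by a random walk. If the midpoint condition survived all such shrinkings, the cusp group would carry random walks whose expected norm after $N$ steps is $O(N)$ times that of one step. A Jordan block of size $m+1$ forces a factor $N^{m/2}$, so $m=2$. This step is in the spirit of Ball's Markov type \cite{Ball}.

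Here are the notions used above, with the names of \cite{Err,BM}.
\begin{itemize}
\item[\gf] Each $\xi\in\Lambda$ is conical (rays to $\xi$ return infinitely often to a compact subset of $\Om/\G$) or bounded parabolic (its stabiliser acts properly and cocompactly on $\Lambda\smallsetminus\{\xi\}$).
\item[\GF] Moreover, each cusp group acts cocompactly on the stereographic projection of the convex hull of $\Lambda$ from its fixed point.
\item[\Hyp] $\Cc$ is Gromov-hyperbolic.
\item[\VF R] $\G$ is finitely generated and the $R$-neighborhood of $\Cc/\G$ has finite volume.
\end{itemize}

We end with related work. The condition \Hyp{} is a standing hypothesis of Bray--Tiozzo \cite{BT}. Fl\'echelles \cite{Fle} characterised the holonomies of round cusps, and deduced from joint work with Islam and Zhu that they all occur in nonelementary groups. Appendix~\ref{app:cusp} gives a direct proof of the version of this that we need. Appendix~\ref{app:cut} plays the role of the smoothing procedures of \cite{CLT18,DGK,BM}. Finally, Wang \cite{Wang} recently gave a relatively Anosov group that is not Morse. That phenomenon is close to the failure of \Hyp{} in every domain, for which we claim no priority; we have not compared the two constructions. The point of Theorem~\ref{thm:examples}(a) is the volume.

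\section{Cusps of weakly geometrically finite groups}

\subsection{The order defined by a domain}
Let $V=\R^{d+1}$, with a Euclidean norm $|\cdot|$ and operator norm $\|\cdot\|$. Fix an open convex cone $\hat\Om$ above $\Om$, and lift $\G$ to the subgroup of $\SL^\pm(V)$ preserving it. We often identify a vector with its projective class. Fix a linear form $\phi_0$ that is positive on the closure of $\hat\Om$ minus $0$.

Write $x\leq y$ if $y-x$ lies in the closure of $\hat\Om$. For families of vectors, $x\preceq y$ means $x\leq Cy$ with a uniform constant $C$, and $x\simeq y$ means $x\preceq y\preceq x$. For positive numbers we write $\lesssim$ and $\asymp$. These relations can be added, and they are preserved by $\G$ and by forms that are nonnegative on $\hat\Om$. The Hilbert distance is
\[
d_\Om(x,y)=\tfrac12\min\{\log (ab):\ x\leq ay,\ y\leq bx\}.
\]
In particular, $x\simeq y$ implies that $d_\Om(x,y)$ is bounded. We also use the following standard properties.
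\begin{enumerate}[label=(D\arabic*)]
\item If $d_\Om(x,y)\leq r$ and a nonzero nonnegative form takes the same value at $x$ and $y$, then $e^{-2r}x\leq y\leq e^{2r}x$.
\item If the endpoints of two segments are $r$-close, each segment lies in the $r$-neighborhood of the other.
\item Since $\Om$ is strictly convex, its geodesics are segments. If $x_n\to\xi\in\partial\Om$ and $d_\Om(x_n,y_n)$ is bounded, then $y_n\to\xi$.
\end{enumerate}

\subsection{Hilbert volumes}
In an affine chart containing $\Om$, the density of the Hilbert volume at $x$ is comparable, with constants depending only on $d$, to
\begin{equation}\label{eq:density}
1/\mathrm{Leb}\{v:\ x\pm v\in\Om\}.
\end{equation}
Distances and volumes increase when $\Om$ decreases. By Benz\'ecri's compactness theorem \cite{Benz}, there are positive nondecreasing functions $v_\pm$ such that all closed balls $B(x,r)$, in all properly convex domains of $\RP^d$, have volume between $v_-(r)$ and $v_+(r)$. Put
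\[
N_r(x)=\#\{g\in\G:\ d_\Om(x,gx)\leq r\}.
\]

\begin{lemma}\label{lem:vol}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The image of $B(x,r)$ in $\Om/\G$ has volume at most $v_+(2r)/N_r(x)$.
\item Let $B_i\subset B(x_i,1)$ be countably many Borel sets, and let $M_i$ be the number of pairs $(j,g)$ with $d_\Om(x_i,gx_j)\leq2$. Then the image of $\bigcup B_i$ in $\Om/\G$ has volume at least $\sum_i\Vol(B_i)/M_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), every point of $B(x,r)$ is sent into $B(x,2r)$ by at least $N_r(x)$ elements. For (ii), if a point lies in $gB_i$ for $n$ pairs $(i,g)$, then $M_i\geq n$ for each of them. So $\sum_{i,g}M_i^{-1}1_{gB_i}\leq1$, and we integrate over the image.
\end{proof}

\subsection{Coordinates in a cusp}
From now on $\G$ satisfies \gf. It then satisfies \gf{} on the dual domain $\Om^*$, which is round and whose boundary is equivariantly homeomorphic to $\partial\Om$.

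Let $p\geq0$ represent a parabolic point, with stabiliser $P$, and let $\theta$ be a nonnegative form whose kernel is the tangent hyperplane at $p$. We normalise so that $p\otimes\theta:v\mapsto\theta(v)p$ has norm $1$. The elements of $P$ are not hyperbolic, so all their eigenvalues have modulus $1$ \cite[\S3]{CM}. Hence $P$ fixes $p$ and $\theta$.

We view $\overline\Om\smallsetminus\{p\}$ in the affine chart $\A=\{\theta=1\}$, and we fix $o\in\Om\subset\A$. Since $\partial\Om$ is $C^1$ at $p$, every line $x+\R p$ meets $\Om$. So
\[
h(x)=\sup\{t:\ tp\leq x\}
\]
is a finite, concave, $P$-invariant function on $\A$. If $x,y\in\Om$ and $x\leq ay$, then $h(x)\leq ah(y)$. The horoballs at $p$ are the sets $\{h>c\}$ with $c>0$ \cite[\S3]{CLT15}. Their closures meet $\partial\Om$ only at $p$.

We rely on two known results.

\begin{fact}[{\cite{Err}; see also \cite{Tuk}}]\label{fact:CU}
There are finitely many orbits of parabolic points. There is an equivariant family of disjoint open horoballs $H_p$, centered at the parabolic points, such that $\G$ acts cocompactly on $\Cc_0=\Cc\smallsetminus\bigcup H_p$.
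\end{fact}

\begin{fact}[{\cite[Th.\,8.1]{ZZ}; see also \cite[\S7]{CM}}]\label{fact:ZZ}
A discrete linear group $P$ all of whose eigenvalues have modulus $1$ is a cocompact lattice in its real Zariski closure $G$. Moreover $G=L\ltimes U$, with $L$ compact and $U$ unipotent, and the identity component of $G$ is $L^0\times U$.
\end{fact}

In particular $P$ is finitely generated, and $G$ fixes $p$ and $\theta$. Let $P_0=P\cap(L^0\times U)$, which has finite index in $P$. The unipotent part $\g\mapsto\g_u$ is a homomorphism $P_0\to U$ with cocompact, hence Zariski dense, image. Let $\mathfrak u$ be the Lie algebra of $U$, and let $m$ be the largest integer such that $X^m\neq0$ for some $X\in\mathfrak u$. By density, the largest Jordan block of an element of $P$ has size $m+1$.

\begin{lemma}\label{lem:cusp}
\begin{enumerate}[label=\textup{(\roman*)}]
\item As $g\to\infty$ in $G$, we have $g/\|g\|\to p\otimes\theta$. Hence, if $X\in\mathfrak u$ and $X^j\neq0=X^{j+1}$ with $j\geq1$, then $j$ is even and $X^j$ is a positive multiple of $p\otimes\theta$. In particular $m$ is even.
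\item We have $h(\frac12(o+\g o))\to\infty$ as $\g\to\infty$ in $P$.
\item For every $c$, the group $P$ acts cocompactly on $\overline\Cc\cap\{h\leq c\}$. For every compact $K\subset\Om$ there is a compact $K'\subset\overline\Om\cap\A$ with $\G K\subset PK'$.
\item Let $c>0$. Every $x\in\Cc$ with $h(x)\geq c$ satisfies
\[
x\simeq\sum_{i=0}^d\lambda_i\g_io+tp
\]
for some $\g_i\in P$, $t\geq0$ and $\lambda_i\geq0$ with $\sum\lambda_i=1$ and $\lambda_0\geq\frac1{d+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $A$ be a limit of $\g_n/\|\g_n\|$, with $\g_n\to\infty$ in $P$. It is nonzero and preserves the closed cone, so it does not vanish on $\hat\Om$. For $x\in\Om$, the points $\g_nx$ stay on a horosphere, so they tend to $p$. Thus $A=p\otimes\psi$ with $\psi$ nonnegative. As $Ap=0$, the form $\psi$ vanishes at $p$, and so $A=p\otimes\theta$. The statement for $G$ follows by cocompactness. For the last assertions take $g=e^{tX}$ with $t\to\pm\infty$.

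(ii) We prove more: if $x_n\in\overline\Om\cap\A$ tends to $p$, and $\xi_n\preceq x_n$ for a bounded sequence $\xi_n\in\overline\Om\cap\A$, then $h(x_n)\to\infty$. We may assume $\xi_n\to\xi$. Given $T>0$, there are $z_n\in[\xi_n,x_n]$ tending to $\xi+Tp$. We have $z_n\leq Cx_n$ with $C$ independent of $T$, so $\liminf h(x_n)\geq T/C$.

(iii) and (iv). Let $\Lambda_0\subset\A$ be a compact subset of $\Lambda$ with $P\Lambda_0=\Lambda\smallsetminus\{p\}$. By Carath\'eodory's theorem, each $x\in\overline\Cc\cap\A$ can be written $\sum\lambda_i\g_i\xi_i+tp$, with $\xi_i\in\Lambda_0$ and with $\lambda_i,\g_i,t$ as in (iv). If $h(x)\geq c>0$ then $x\simeq x+p$, and $\xi_i+p\simeq o$. This gives (iv).

In all cases $\xi_0\preceq\g_0^{-1}x$. So if $h(x)\leq c$, the proof of (ii) shows that $\g_0^{-1}x$ stays bounded in $\A$. This gives the cocompactness. Finally let $y\in\Cc$. Since the horoballs are disjoint, $\G y\cap H_p$ is at most one $P$-orbit, so $h$ is bounded on $\G y$. This settles the case $K=\{y\}$, and (D3) gives the general case.
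\end{proof}

By (i), $\phi_0(\g o)\asymp\|\g\|$ for $\g\in P$. We use this constantly.

\section{A criterion for hyperbolicity, and the finiteness of the volume}

Consider the following condition on a cusp. It does not depend on $o$.
\begin{equation}\tag{\texttt{Mid}}
o+\g o\ \simeq\ o+\|\g\|p\qquad\text{for }\g\in P .
\end{equation}

\begin{lemma}\label{lem:mid}
Assume \Mid. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|\g^{-1}\|\asymp\|\g\|$, and $\g o+Tp\simeq o+Tp$ whenever $T\geq\|\g\|$;
\item $P$ satisfies \Ult;
\item for $c>0$, each $x\in\Cc$ with $h(x)\geq c$ satisfies $x\simeq\g_xo+T_xp$ for some $\g_x\in P$ and $T_x\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Applying $\phi_0\circ\g^{-1}$ to \Mid{} gives $\|\g\|\lesssim\|\g^{-1}\|$, hence $\|\g\|\asymp\|\g^{-1}\|$. Translating \Mid{} for $\g^{-1}$ by $\g$ gives $o+\g o\simeq\g o+\|\g\|p$, and (i) follows.

With $T=\max(\|\g\|,\|\eta\|)$ we get $\g\eta o\preceq\g(o+Tp)\simeq o+Tp$. Applying $\phi_0$ gives (ii).

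For (iii), use Lemma~\ref{lem:cusp}(iv) and translate so that $\g_0=1$. Then
\[
x\simeq\sum\lambda_i(o+\g_io)+tp\simeq o+\Big(\sum\lambda_i\|\g_i\|+t\Big)p.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:criterion}
\Hyp{} holds if and only if every cusp satisfies \Mid.
\end{proposition}
\begin{proof}
Suppose that triangles in $\Cc$ are $\delta$-thin, and take $o\in\Cc$. Consider the triangles with vertices $o,\g o,z$ as $z\to p$. By connectedness of $[o,\g o]$, and passing to the limit, some point of $[o,\g o]$ is $\delta$-close to both rays $[o,p)$ and $[\g o,p)$. By (D1),
\[
(1-\lambda)o+\lambda\g o\simeq o+sp\simeq\g o+s'p
\]
for some $\lambda\in[0,1]$ and $s,s'\geq0$. Applying $\phi_0$ gives $1+\lambda\|\g\|\gtrsim\|\g\|$. Applying $\phi_0\circ\g^{-1}$ gives $1+(1-\lambda)\|\g^{-1}\|\gtrsim\|\g^{-1}\|$. So $\lambda$ and $1-\lambda$ are bounded below, except for finitely many $\g$. Thus $o+\g o\simeq o+sp$, and then $1+s\asymp\|\g\|$. This is \Mid.

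We prove the converse in three steps.

\emph{Step 1: for $c>0$, triangles in $\Cc\cap\{h\geq c\}$ are uniformly thin.} Put $D(x,y)=T_x+T_y+\|\g_x^{-1}\g_y\|$. By Lemma~\ref{lem:mid}, $D(x,y)\asymp D(y,x)$ and $D(x,y)\lesssim\max(D(x,z),D(z,y))$. By \Mid,
\[
x+\lambda y\simeq x+\lambda D(x,y)p\qquad(0\leq\lambda\leq1).
\]
In particular $x+Tp\simeq y+Tp$ when $T\geq D(x,y)$.

Up to exchanging $x$ and $y$, a point of $[x,y]$ is therefore close to $x+Tp$ for some $T\leq D(x,y)$. If $T\leq D(x,z)$ or $D(z,y)\leq D(x,z)$, then $T\lesssim D(x,z)$ and the point is close to $[x,z]$. Otherwise $D(x,z)<T\lesssim D(z,y)$, so $x+Tp\simeq z+Tp$ is close to $[z,y]$.

\emph{Step 2: two compactness arguments.} First, there is $\delta$ such that for $x,y,z\in\Cc$, every $w\in[x,y]\cap\Cc_0$ is $\delta$-close to $[x,z]\cup[z,y]$. Otherwise, we translate a sequence of counterexamples so that $w$ converges in $\Om$. The limits of $[x,z]$ and $[z,y]$ lie in $\partial\Om$. So the three vertices have the same limit, which contradicts $w\in[x,y]$. (This is Benoist's argument \cite{Ben}.)

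Second, let $H'=\{h\geq c\}$ with $c>0$. There is $\delta'$ such that, if two segments of $\Cc$ start from $z\notin H'$ and first meet $H'$ at $z_1$ and $z_2$, then $d_\Om(z_1,z_2)\leq\delta'$. Otherwise, by Lemma~\ref{lem:cusp}(iii), there are counterexamples in which $z_1$ converges in $\partial H'$, $z_2\to p$, and $z$ converges in $\overline\Om$. If $z\to p$, the limit of $[z,z_1]$ meets the interior of $H'$. If not, the limit of $[z,z_2]$ does. Both are impossible.

\emph{Step 3: conclusion.} It remains to treat $w\in[x,y]\cap H_p$. Each endpoint of $[x,y]\cap\overline H_p$ is $x$, $y$ or a point of $\Cc_0$. So these endpoints are $\delta$-close to points $x',y'$ of $[x,z]\cup[z,y]$, and $w$ is $\delta$-close to $[x',y']$ by (D2). The points $x',y'$ lie in a closed horoball $H'$ depending only on $H_p$ and $\delta$, and $[x',z]\cup[z,y']\subset[x,z]\cup[z,y]$.

If $z\in H'$, apply Step 1 to the triangle $x'y'z$. Otherwise let $z_1,z_2$ be the first points of $[z,x']$ and $[z,y']$ in $H'$. By Step 1, $w$ is close to $[x',z_1]\cup[z_1,y']$, and $[z_1,y']$ is $\delta'$-close to $[z_2,y']$. The constants are uniform, since there are finitely many cusps.
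\end{proof}

\begin{proposition}\label{prop:finite}
Assume \Hyp. There are $r>0$ and countably many points $x_i\in\Cc$ such that the $\G$-translates of the balls $B(x_i,r)$ cover $\Cc$, and $\sum_i1/N_r(x_i)<\infty$. Moreover \VF R holds for every $R>0$.
\end{proposition}
\begin{proof}
Take $o\in\Cc$. The family consists of $o$ and, for each of the finitely many cusps, the points $o+2^kp$ with $k\geq0$. By Lemma~\ref{lem:mid}, for $r$ large the translates of the balls cover $\Cc$, and
\[
N_r(o+2^kp)\geq\#\{\g\in P:\ \|\g\|\leq2^k\}.
\]
The right-hand side is $\gtrsim2^{k/d}$, because $P$ has an element $\g$ of infinite order and $\|\g^n\|\lesssim n^d$. So the series converges. By Lemma~\ref{lem:vol}(i), the $R$-neighborhood of the core has volume at most $v_+(2r+2R)\sum_i1/N_r(x_i)$.

Finally, take $o\in\Cc_0$. A segment $[o,go]$ splits into pieces in $\Cc_0$ and chords of horoballs. As $\G$ is cocompact on $\Cc_0$ and $P$ is cocompact on $\Cc\cap\partial H_p$, the group $\G$ is generated by finitely many cusp groups and finitely many other elements. So it is finitely generated.
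\end{proof}

\section{Domains where $\Cc$ is Gromov-hyperbolic}

\subsection{Small Jordan blocks}

\begin{proposition}\label{prop:m2}
A cusp with $m=2$ satisfies \Mid.
\end{proposition}
\begin{proof}
Choose $o\in\A$ fixed by the compact group $L$. The function $h$ is bounded on $Go$, since $G/P$ is compact. So after adding a multiple of $p$ to $o$, we have $Go\subset\Om$.

Let $\g\in P$. Then $\g o=e^Xo$ for some $X\in\mathfrak u$, and $X^2=2a\,p\otimes\theta$ with $a\geq0$ by Lemma~\ref{lem:cusp}(i). For every $s\in\R$,
\[
e^{sX}o=o+sXo+s^2ap\geq0 .
\]
Taking $s=-1$ gives $o+\g o\leq3(o+ap)$. Taking $s=\frac12$ gives $o+\g o\geq\frac12ap$. As $o+\g o\geq o$, we get $o+\g o\simeq o+ap$. Applying $\phi_0$ gives $1+a\asymp\|\g\|$.
\end{proof}

\subsection{Enlarging the domain}

\begin{proposition}\label{prop:enlarge}
If every cusp group satisfies \Ult, then \Hyp{} holds in some $\G$-invariant round domain $\Om'\supset\Om$.
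\end{proposition}
\begin{proof}
For each of the finitely many cusps, and for $(g,\g)\in\G\times P$, put
\[
x=g(o+\g o),\qquad y=g(o+\|\g\|p).
\]

We first show that $\phi_0(x)\asymp\phi_0(y)$. By Lemma~\ref{lem:cusp}(iii) applied to $\Om^*$, we have $\phi_0\circ g=c\,\psi\circ\eta$, where $c>0$, $\eta\in P$, and $\psi$ lies in a fixed compact set of nonnegative forms with $\psi(p)=1$. By Lemma~\ref{lem:cusp}(i), $\psi(\zeta o)\asymp\|\zeta\|$ for $\zeta\in P$. So
\[
\phi_0(x)\asymp c(\|\eta\|+\|\eta\g\|),\qquad\phi_0(y)\asymp c(\|\eta\|+\|\g\|).
\]
By Cayley--Hamilton, $\eta^{-1}$ is a bounded combination of $1,\eta,\dots,\eta^d$. So \Ult{} gives $\|\eta^{-1}\|\lesssim\|\eta\|$, and then shows that the two quantities are comparable. Fix $A$ with $A^{-1}\leq\phi_0(x)/\phi_0(y)\leq A$.

Next, the distance between $x$ and $y$ in $\RP^d$ tends to $0$ as $(g,\g)\to\infty$. Otherwise, by strict convexity, infinitely many segments $[x,y]$ meet a compact set $K\subset\Om$. Then $g^{-1}[x,y]$ meets $\G K$, on which $h$ is bounded. By Lemma~\ref{lem:cusp}(ii) and the concavity of $h$, the element $\g$ is bounded. Then $g$ is bounded by properness, a contradiction.

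It follows that, given a compact subset of $\Om^*$, for all but finitely many $(g,\g)$ every form $\psi$ in it satisfies $(2A)^{-1}\leq\psi(x)/\psi(y)\leq2A$. View the vectors $2Ax-y$ and $2Ay-x$ as linear forms on $V^*$. They are nonnegative at $\phi_0$, so Lemma~\ref{lem:cut} applies to them in $\Om^*$. Let $\Om'\supset\Om$ be the dual of the round domain it provides.

The function $\omega$ of $\Om^*$ satisfies $\omega(\psi)\leq C\psi(o)$. Hence $2Ax-y+Co$ and $2Ay-x+Co$ lie in the closed cone above $\Om'$. For $g=1$ we have $o\leq x$ and $o\leq y$, so $x\simeq y$ for the order of $\Om'$. This is \Mid, and Proposition~\ref{prop:criterion} concludes.
\end{proof}

\section{Domains where the core has finite volume and $\Cc$ is not Gromov-hyperbolic}

\subsection{A character of the cusp group}

\begin{lemma}\label{lem:char}
If $P$ satisfies \Ult, there are a homomorphism $\chi:P_0\to\R$, an element $\g_0\in P_0$ and a constant $C_1$ such that
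\[
\chi(\g_0)=1,\qquad\|\g_0^n\|\leq C_1n^m\quad(n\geq1),\qquad|\chi(\g)|^m\leq C_1\|\g\|\quad(\g\in P_0).
\]
\end{lemma}
\begin{proof}
We have $G=PB=B^{-1}P$ with $B$ compact, so \Ult{} holds on $G$. Hence, for $X_0,\dots,X_m\in\mathfrak u$, the polynomial map $t\mapsto e^{t_0X_0}\cdots e^{t_mX_m}$ is $O((1+|t|)^m)$. Its coefficient of $t_0\cdots t_m$ must vanish, so $X_0\cdots X_m=0$.

Choose $\g_0\in P_0$ such that $X=\log(\g_0)_u$ satisfies $X^m\neq0$, and put
\[
\chi(\g)=\phi_0\big(X^{m-1}(\g_u-1)o\big)\big/\phi_0(X^mo).
\]
This is a homomorphism, because $X^{m-1}(u-1)(u'-1)=0$ for $u,u'\in U$, and $\chi(\g_0)=1$.

For $u\in U$, the polynomial $t\mapsto e^{tX}u$ has degree at most $m$. By \Ult{} it is $O(\|u\|)$ on the interval $|t|\leq\|u\|^{1/m}$. So its coefficient $X^{m-1}u/(m-1)!$ is $O(\|u\|^{1/m})$. We conclude since $\|\g_u\|\asymp\|\g\|$.
\end{proof}

\subsection{The random walk}
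Let $K\subset\Om$ be a compact neighborhood of $o$, and let $\eps>0$. Consider the convex cone of vectors $z$ such that $x\leq z\leq(1+\eps)x$ for some finite nonnegative combination $x$ of points of $\G K$. Let $\hat D(K,\eps)$ be its closure. The projectivisation $D(K,\eps)$ is the closure of the $\frac12\log(1+\eps)$-neighborhood of the convex hull of $\G K$.

In the next statement, it is essential that $\eps$ does not depend on $K$.

\begin{proposition}\label{prop:walk}
Suppose that $P$ satisfies \Ult{} and $m\geq4$. For every $A\geq1$ there is $\eps>0$ such that, for every $K$, some $\g\in P$ satisfies
\[
A(o+\|\g\|p)-(o+\g o)\notin\hat D(K,\eps).
\]
\end{proposition}
\begin{proof}
Normalise $\phi_0(p)=1$. Since $m>2$, we can choose an integer $N\geq5$ with
\begin{equation}\label{eq:N}
\big(N/(2A+2)\big)^{m/2}>2e^4C_1^2N .
\end{equation}
Put $\eps=1/N$, and suppose that the conclusion fails for some $K$. By Lemma~\ref{lem:cusp}(iii), $\G K\subset P_0K'$ for a compact set $K'\subset\A$ containing $o$.

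Take $\g=\g_0^n$. Adding $o$ to the vector of the statement gives an interior point of $\hat D(K,\eps)$. So there is a finite nonnegative combination $x$ of points of $\G K$ such that $x'=x+o+\g o$ satisfies
\[
x'\leq(A+1)o+A\|\g\|p\leq(1+\eps)x' .
\]
Then $(A+1)/(1+\eps)\leq\theta(x')\leq A+1$. Dividing $x'$ by $\theta(x')$, we obtain a finitely supported random variable $(\eta,k)\in P_0\times K'$ such that
\begin{equation}\label{eq:step}
\EE[\eta k]\leq(1+\eps)(o+\|\g\|p),
\end{equation}
and such that $\eta$ takes each of the values $1$ and $\g$ with probability at least $1/(A+1)$.

By Lemma~\ref{lem:cusp}(i), there is $C$, independent of $n$, such that $|\phi_0(gk)-\|g\||\leq\eps\|g\|+C$ for all $g\in P$ and $k\in K'$. Apply $\phi_0\circ g$ to \eqref{eq:step}. Since $(1+\eps)^2/(1-\eps)\leq1+4\eps$, we get
\[
\EE\|g\eta\|\leq(1+4\eps)\|g\|+2\|\g\|+C'\qquad(g\in P),
\]
with $C'$ independent of $n$. Let $Z$ be the product of $N$ independent copies of $\eta$. By induction,
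\[
\EE\|Z\|\leq e^4\big(1+N(2C_1n^m+C')\big).
\]

On the other hand, $\chi(\eta)$ has variance at least $n^2/(2A+2)$, and $\chi(Z)$ is a sum of $N$ independent copies of it. By Lemma~\ref{lem:char} and Jensen's inequality,
\[
C_1\EE\|Z\|\geq\EE|\chi(Z)|^m\geq\big(Nn^2/(2A+2)\big)^{m/2}.
\]
Dividing by $n^m$ and letting $n\to\infty$ contradicts \eqref{eq:N}.
\end{proof}

\subsection{Construction of the domain}

\begin{proposition}\label{prop:VFnotHyp}
Suppose that \Hyp{} holds in $\Om$, and that $m\geq4$ for some cusp. Then there is a $\G$-invariant round domain $\Om'\subset\Om$ in which \Hyp{} fails and \VF R holds for every $R>0$.
\end{proposition}
\begin{proof}
Take $o\in\Cc$. The cusp group satisfies \Ult, by Proposition~\ref{prop:criterion} and Lemma~\ref{lem:mid}. For $n\geq3$, let $\eps_n\leq1$ be given by Proposition~\ref{prop:walk} with $A=n$. We may assume that $(\eps_n)$ decreases. Put $\rho_n=\frac12\log(1+\eps_n)$. Let $r$ and $(x_i)$ be as in Proposition~\ref{prop:finite}.

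Extend a segment of $\Om$ of length at most $r$ by a length $\rho_n$ at both ends. For the Hilbert metric of the extended segment, the original one has length at most some $r_n$ depending only on $r$ and $\rho_n$. Choose $R_n$ increasing to infinity so fast that
\begin{equation}\label{eq:tail}
\sum_{i:\ d_\Om(x_i,\G o)>R_n-r-1}\frac1{N_r(x_i)}\leq\frac{2^{-n}}{v_+(2r_n+n)} .
\end{equation}
Put $K_n=B(o,R_n)$ and $D_n=D(K_n,\eps_n)$. By Proposition~\ref{prop:walk}, there is $\g_n\in P$ such that $z_n=n(o+\|\g_n\|p)-(o+\g_no)$ is not in the cone above $D_n$. As $\theta(z_n)>0$, the point $[z_n]$ is not in $D_n$.

Corollary~\ref{cor:cut} gives an invariant round domain $\Om'\subset\Om$ that contains $\Om\cap\bigcap D_n$ and whose closure contains no $[z_n]$. So \Mid{} fails in $\Om'$, and hence so does \Hyp.

For each $i$, let $n=n(i)\geq3$ be minimal with $d_\Om(x_i,\G o)\leq R_{n+1}-r-1$. Let $y\in\Cc\cap B_\Om(x_i,r)$, and extend $[x_i,y]$ by $\rho_n$ at both ends. The extended segment lies in $D_j$ for $j\leq n$, since $\rho_n\leq\rho_j$. It lies in $\G K_j\subset D_j$ for $j>n$. So it lies in $\Om'$, and $d_{\Om'}(x_i,y)\leq r_n$.

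Therefore the translates of the balls $B_{\Om'}(x_i,r_{n(i)})$ cover $\Cc$, and at least $N_r(x_i)$ elements of $\G$ move $x_i$ by at most $r_{n(i)}$ in $\Om'$. By Lemma~\ref{lem:vol}(i), the $R$-neighborhood of the core in $\Om'/\G$ has volume at most
\[
\sum_nv_+(2r_n+2R)\sum_{i:\ n(i)=n}\frac1{N_r(x_i)} .
\]
Every term is finite. By \eqref{eq:tail}, the $n$-th term is at most $2^{-n}$ once $n>\max(3,2R)$.
\end{proof}

\section{Domains where the core has infinite volume}

In this section $P$ is virtually cyclic. Then $U=e^{\R X}$, where $X=\log(\g_0)_u$ for some $\g_0\in P_0$. An element $e^{sX}l$ of $G$, with $l\in L$, has norm comparable to $(1+|s|)^m$, and $L$ acts on $\R X$ by $\pm1$. So $P$ satisfies \Ult.

Assume now $m\geq4$. Take $o\in\Cc$, and take it in the interior $\Cc^\circ$ of $\Cc$ if $\Lambda$ spans $\RP^d$. Put $x_k=o+2^kp$, for $k$ so large that $B(x_k,3)\subset H_p$. For a compact neighborhood $K\subset\Om$ of $o$, let $D_K$ be the closed convex hull of $\G K$, and let $\Om_K$ be its interior.

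\begin{lemma}\label{lem:rankone}
For each $K$ there are $M,c>0$ such that, for all $k$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item at most $M$ pairs $(j,g)$ satisfy $d_{\Om_K}(x_k,gx_j)\leq3$;
\item if $\Lambda$ spans $\RP^d$, the ball $B_k=B_{\Cc^\circ}(x_k,1)$ satisfies $\Vol_{\Om_K}(B_k)\geq c$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cusp}(iii), $\G K\subset UK'$ with $K'\subset\A$ compact. For $y\in K'$, the polynomial $s\mapsto\phi_0(X^2e^{sX}y)$ has even degree $m-2>0$, bounded coefficients, and a fixed positive leading coefficient. So for $C$ large, the form $w=\phi_0\circ X^2+C\theta$ satisfies
\[
w(e^{sX}y)\asymp1+s^{m-2}\quad(y\in K'),\qquad w(p)=0 .
\]
In particular $w$ is nonnegative on $D_K$, and $w(\g o)\to\infty$ as $\g\to\infty$ in $P$.

(i) Suppose $d_{\Om_K}(x_k,gx_j)\leq3$. Then $d_\Om(x_k,gx_j)\leq3$, so $gH_p$ meets $H_p$ and $g\in P$. Comparing the values of $h$ shows that $|j-k|$ is bounded. By (D1) in $\Om_K$, we have $w(go)=w(gx_j)\leq e^6w(o)$. This leaves finitely many $g$, independently of $k$.

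(ii) Let $\phi$ be any form that is nonnegative on $\Cc$. Since $o\in\Cc^\circ$, we have $\|\phi\|\lesssim\phi(o)$. Write $\g_0=\tau e^X$ with $\tau\in L^0$, and fix a small ball $B\subset\A$ around $o$. The integers $n\geq1$ for which $\tau^n$ is close to the identity have bounded gaps. For these, $e^{\pm nX}B=\g_0^{\pm n}\tau^{\mp n}B\subset\Cc$.

Expand the inequalities $\phi(e^{\pm nX}y)\geq0$ for $y\in B$. Since $m-1$ is odd and $B$ spans $V$, and using the bounded gaps, we get
\[
\|\phi\circ X^{m-1}\|\,s^{m-1}\lesssim\phi(o)s^{m-2}+\phi(p)s^m\qquad(s\geq1).
\]
Hence $|\phi(e^{sX}y)|\lesssim\phi(o)(1+s^{m-2})+\phi(p)s^m$ for $y\in K'$ and $s\in\R$. So on the cone $\hat D_K$ above $D_K$ we have $|\phi|\leq\psi$, where $\psi=C'(\phi(o)w+\phi(p)\phi_0)$ and $C'$ does not depend on $\phi$.

If $x_k\pm v\in\hat D_K$, it follows that
\[
|\phi(v)|\leq\psi(x_k)\lesssim\phi(o)+2^k\phi(p)=\phi(x_k).
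\]
As $\phi$ is arbitrary, $C''x_k\pm v$ lies in the closed cone above $\Cc$, with $C''$ independent of $k$. By (D1) in $\Cc^\circ$, the same implication holds at every point of $B_k$, with a larger constant. By \eqref{eq:density}, the volume densities of $\Om_K$ and $\Cc^\circ$ are then uniformly comparable on $B_k$. Finally, $\Vol_{\Cc^\circ}(B_k)\geq v_-(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(d)}]
Let $(K_n)$ be an exhaustion of $\Om$ by compact neighborhoods of $o$. Let $M_n$ and $c_n\leq1$ be the constants of Lemma~\ref{lem:rankone} for $K_n$. Choose a finite set $I_n$ of at least $nM_n/c_n$ indices $k$.

When a convex open neighborhood $W$ of $D_{K_n}$ shrinks to $D_{K_n}$, its Hilbert distance and volume density converge to those of $\Om_{K_n}$, locally uniformly on $\Om_{K_n}$. Also, only finitely many triples $(k,j,g)\in I_n^2\times\G$ satisfy $d_\Om(x_k,gx_j)\leq2$. So there is a neighborhood $W_n$ of $D_{K_n}$ with the following property. In any convex domain $\Om'$ with $\Cc\subset\Om'\subset\Om\cap W_n$, and for each $k\in I_n$:
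\begin{itemize}
\item at most $M_n$ pairs $(j,g)\in I_n\times\G$ satisfy $d_{\Om'}(x_k,gx_j)\leq2$;
\item $\Vol_{\Om'}(B_k)\geq c_n/2$, if $\Lambda$ spans $\RP^d$.
\end{itemize}

Corollary~\ref{cor:cut} gives an invariant round domain $\Om'$ that satisfies these inclusions for all $n$. Apply Lemma~\ref{lem:vol}(ii) to the balls $B_{\Om'}(x_k,R)$, for $k\in I_n$ and $R\leq1$. The $R$-neighborhood of the core has volume at least $nv_-(R)$. If $\Lambda$ spans, apply it to the sets $B_k\subset\Cc$: the core has volume at least $n/2$. Now let $n\to\infty$.
\end{proof}

\subsection*{Proof of the rest of Theorem~\ref{thm:main} and of Theorem~\ref{thm:chain}}
Recall that the largest Jordan block in a cusp group has size $m+1$, with $m$ even.

Point (b) follows from Proposition~\ref{prop:criterion}, Lemma~\ref{lem:mid}(ii) and Proposition~\ref{prop:enlarge}. Point (c) follows from (b) and Proposition~\ref{prop:VFnotHyp}. In (a), the condition is sufficient by Propositions~\ref{prop:m2} and~\ref{prop:criterion}, and necessary by Proposition~\ref{prop:VFnotHyp}.

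The first assertion of Theorem~\ref{thm:chain} is Proposition~\ref{prop:finite}, and the two outer implications are in \cite{Err}. If $d\leq3$, then $m=2$ for every cusp, so \gf{} implies \Hyp.

Let $d\geq4$, and write $J_k$ for the unipotent Jordan block of size $k$. Apply Proposition~\ref{prop:realise} to the group generated by $J_5\oplus I_{d-4}$. By (b), (c) and (d), the resulting group has one domain with \Hyp, one with \VF1 but not \Hyp, and one without \VF1. It does not satisfy \GF, since \GF{} would imply \Hyp{} in every domain.\qed

\begin{remark}
Even \Hyp{} in every invariant round domain does not imply \GF. Apply Proposition~\ref{prop:realise} to the group generated by $J_3\oplus(-J_2)$. This matrix has a cyclic vector, so we can arrange that $\Lambda$ spans $\RP^4$. Then \GF{} would force the cusp group to be conjugate into $\mathrm O_{4,1}(\R)$ \cite{Err}, which is impossible with a block of size $2$. Yet Theorem~\ref{thm:main}(a) applies.
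\end{remark}

\section{Examples with cusps of higher rank}

Let $q\geq1$ be a polynomial on $\R^k$ that tends to infinity, and whose derivatives of positive order are $o(q)$. (This is the classical hypoellipticity condition.) Let $V'$ be the span of these derivatives, and let $V=\R q\oplus V'$. The group $\R^k$ acts unipotently on $V$ by translating the variable.

Let $p$ be the constant polynomial $1$, and let $\theta$ be the coefficient of $q$. Choose the Euclidean norm so that $\|p\otimes\theta\|=1$. By Taylor's formula, $f(\cdot+z)/q(z)\to\theta(f)p$ as $z\to\infty$. So Proposition~\ref{prop:realise} applies to $P=\Z^k$, and
\[
\|z\|\asymp q(z)\qquad(z\in P).
\]
Let $\G$ be the resulting group, and let $\Om$ be \emph{any} $\G$-invariant round domain.

\subsection{Proof of Theorem~\ref{thm:examples}(a)}
Take
\[
q(s,t)=1+s^6+s^4t^4+t^6 .
\]
Every monomial $s^it^j$ in a derivative of positive order satisfies $2i+j<12$ and $i+2j<12$. So it lies strictly below the Newton polygon of $q$, and it is $o(q)$. A basis of $V$ consists of $q$, the eight derivatives $\partial_s^iq,\partial_t^iq$ with $1\leq i\leq4$, and the sixteen monomials $s^it^j$ with $i,j\leq3$. So $d=24$.

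Take $o\in\Cc$. For integers $a_0\leq a\leq b\leq2a$, put
\[
x_{a,b}=\tfrac12\big((a,0)\cdot o+(0,b)\cdot o\big)\in\Cc .
\]
If $a_0$ is large, then $B(x_{a,b},2)\subset H_p$ by Lemma~\ref{lem:cusp}(ii). For $z=(s,t)\in P$, put
\[
f_{a,b}(z)=\phi_0\big((-z)\cdot x_{a,b}\big)\asymp q(s-a,t)+q(s,t-b).
\]
We have $f_{a,b}\gtrsim a^6$ everywhere, and $f_{a,b}\asymp a^6$ at the two points $(0,0)$ and $(a,b)$.

For fixed $C$, the set $\Sigma=\{f_{a,b}\leq Ca^6\}$ has $O(a)$ elements. Indeed, on $\Sigma$ both $|(s-a)t|$ and $|s(t-b)|$ are $O(a^{3/2})$. If $|s|\leq a/2$, this gives $t=O(\sqrt a)$ and then $s=O(\sqrt a)$. If $|s|>a/2$, it gives $t-b=O(\sqrt a)$ and then $s-a=O(\sqrt a)$.

Suppose that $d_\Om(x_{a,b},gx_{a',b'})\leq2$. Then $g$ is an element $z$ of $P$, and $f_{a,b}\asymp f_{a',b'}(\cdot-z)$ by (D1). Comparing minima gives $a'\asymp a$. Hence both $z$ and $z+(a',b')$ lie in $\Sigma$, for a uniform $C$. So there are $O(a^2)$ possible triples $(a',b',g)$.

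By Lemma~\ref{lem:vol}(ii), for $R\leq1$ the $R$-neighborhood of the core has volume
\[
\gtrsim v_-(R)\sum_{a\geq a_0}\ \sum_{b=a}^{2a}\frac1{a^2}=\infty.\qed
\]

\subsection{Proof of Theorem~\ref{thm:examples}(b)}
Take $q(s,y)=1+s^4+|y|^2$ with $y\in\R^{41}$. A basis of $V$ is $q,s^3,s^2,s,y_1,\dots,y_{41},1$, so $d=45$. The translation in $s$ has a Jordan block of size $5$. As an operator, $z\in P$ equals $q(z)\,p\otimes\theta+O(q(z)^{3/4})$. Choose $o\in\A$ with $\R^{42}\cdot o\subset\Om$, as in the proof of Proposition~\ref{prop:m2}.

The group $\G$ is generated by $P$ and one reflection. By Fact~\ref{fact:CU}, it suffices to bound the volume, modulo $P$, of the set of points $x\in\A$ that are $R$-close to $\Cc\cap H_p$. By Lemma~\ref{lem:cusp}(iv), after translating by $P$, such a point satisfies
\[
o\preceq x\simeq x'=\sum\lambda_i\g_io+tp .
\]
Put $T=\sum\lambda_iq(\g_i)+t\geq1$. Then $|x|\asymp T$, and $x'=Tp+O(T^{3/4})$ by Jensen's inequality. So $Tp\leq x'+CT^{3/4}o$, and therefore $T^{1/4}p\preceq x$.

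Let $Y_i=\partial/\partial y_i$. For all $\lambda$ we have $e^{\lambda Y_i}o=o+\lambda Y_io+\lambda^2p\geq0$. Hence
\[
\pm T^{1/8}Y_io\leq o+T^{1/4}p\preceq x .
\]
The convex set in \eqref{eq:density} thus contains a ball of fixed radius and the vectors $\pm cT^{1/8}Y_io$, for a fixed $c>0$. The $41$ vectors $Y_io$ are independent, so the density at $x$ is $O(T^{-41/8})$.

Now translate $x$ by an element of $\{0\}\times\Z^{41}$, so that its coefficients of $y_1,\dots,y_{41}$ lie in $[0,2]$. The density is unchanged. The coefficients of $s^3,s^2,s$ remain $O(T)$, and the constant coefficient is $O(T^2)$. So the points with $2^n\leq T<2^{n+1}$ have representatives in a set of Lebesgue measure $O(2^{5n})$ on which the density is $O(2^{-41n/8})$. The total volume is $\lesssim\sum_n2^{-n/8}<\infty$.\qed

\appendix

\section{Cutting round domains}\label{app:cut}

For a properly convex domain $\Om$, define on $\hat\Om$ the function
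\[
\omega(x)=\Big(\int_{\hat\Om^*}e^{-\psi(x)}\,d\psi\Big)^{-1/(d+1)} .
\]
By Vinberg \cite{Vin}, $\omega$ is smooth, homogeneous of degree $1$, and invariant under the automorphisms of $\hat\Om$ in $\SL^\pm(V)$. It tends to $0$ at the boundary, and $\log\omega$ is strictly concave. By homogeneity, $\omega$ is strictly concave on every segment not contained in a ray. For $\xi\neq0$ in the boundary of $\hat\Om$ and $v\in\hat\Om$, dominated convergence gives
\begin{equation}\label{eq:steep}
\omega(\xi+\eps v)/\eps=\omega(v+\xi/\eps)\to\infty\qquad\text{as }\eps\to0^+ .
\end{equation}

\begin{lemma}\label{lem:cut}
Let $\Om$ be round and $\G$-invariant, and let $(\phi_i)$ be a $\G$-invariant family of linear forms. Suppose that on each compact subset of $\Om$, all but finitely many $\phi_i$ are nonnegative. Suppose also that $E=\{x\in\Om:\ \phi_i(x)\geq0\text{ for all }i\}$ is nonempty. Then there is a $\G$-invariant round domain $\Om'$ with $E\subset\Om'\subset\Om$, on which $\phi_i>-\omega$ for all $i$.
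\end{lemma}
\begin{proof}
The sum $\nu^2=\sum_i\min(\phi_i,0)^2$ is locally finite on $\hat\Om$, so it is $C^1$. Its square root $\nu$ is convex, homogeneous of degree $1$ and $\G$-invariant. Let $\Om'=\{\omega>\nu\}$. It is convex and invariant, it contains $E$, and $\phi_i>-\omega$ on it.

A nontrivial segment of $\partial\Om'$ would have its interior in $\Om$. There $\omega-\nu$ would vanish along it, against strict concavity. So $\Om'$ is strictly convex.

At a point of $\partial\Om'\cap\Om$ we have $\nu=\omega>0$, so $\omega-\nu$ is $C^1$ nearby. Its differential is nonzero, because it is concave and positive somewhere. So $\partial\Om'$ is $C^1$ there.

Finally let $\xi\in\partial\Om'\cap\partial\Om$. Since $\omega$ tends to $0$ at $\xi$, we have $\phi_i(\xi)\geq0$ for all $i$. So $\nu(\xi+\eps v)\leq\eps\nu(v)$ for $v\in\hat\Om$. By \eqref{eq:steep}, $\xi+\eps v\in\Om'$ for small $\eps$. Every hyperplane supporting $\Om'$ at $\xi$ therefore supports $\Om$, so it is unique.
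\end{proof}

\begin{corollary}\label{cor:cut}
Let $(K_n)$ be an exhaustion of $\Om$ by compact sets. Let $D_n\subset\overline\Om$ be closed, convex, $\G$-invariant sets with $K_n\subset D_n$, and let $W_n$ be an open neighborhood of $D_n$ in $\RP^d$. Then there is a $\G$-invariant round domain $\Om'$ with
\[
\Cc\subset\Om\cap\bigcap_nD_n\subset\Om'\subset\Om\cap\bigcap_nW_n .
\]
\end{corollary}
\begin{proof}
Each $D_n$ contains $\Lambda$, hence $\Cc$. By separation and compactness, there is a finite set $\Phi_n$ of forms, positive on $D_n$, such that each point of $\overline\Om\smallsetminus W_n$ satisfies $\phi<-\omega$ for some $\phi\in\Phi_n$. Consider all forms $\phi\circ g$ with $\phi\in\bigcup\Phi_n$ and $g\in\G$.

Let $K\subset\Om$ be compact. If $K\subset K_n$, all the forms coming from $\Phi_n$ are positive on $K$. For each of the finitely many remaining $\phi$, we have $\phi>0$ on $gK$ for all but finitely many $g$, because $gK$ accumulates only on $\Lambda$. So Lemma~\ref{lem:cut} applies.
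\end{proof}

\section{Groups with a prescribed cusp}\label{app:cusp}

\begin{proposition}[compare \cite{Fle}]\label{prop:realise}
Let $d\geq2$. Let $P\subset\SL^\pm(V)$ be an infinite, torsion-free, discrete group that fixes a vector $p$ and a form $\theta$ with $\theta(p)=0$. Suppose that $\g/\|\g\|\to p\otimes\theta$ as $\g\to\infty$ in $P$.

Then there is a reflection $\sigma$ such that $\G=\langle P,\sigma\rangle$ is discrete, is nonelementary, and satisfies \gf{} on a round domain. Its cusp groups are the conjugates of $P$. Its limit set can be made to meet any given line of $\A=\{\theta=1\}$ with direction $p$.
\end{proposition}
\begin{proof}
Use affine coordinates $(x,t)\in\R^{d-1}\times\R$ on $\A$, with $p$ the direction of $t$.

\emph{Step 1: a $P$-invariant round domain.} Let $(\phi_j)$ be dense among the forms with $\phi(p)=1$. We have $\phi_j(\g v)\sim\|\g\|$, locally uniformly in $v\in\A$. The number of $\g\in P$ with $\|\g\|\leq T$ is polynomially bounded in $T$, by discreteness. So for small enough $c_j>0$, the series
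\[
Z(v)=\sum_jc_j\sum_{\g\in P}e^{-\phi_j(\g v)}
\]
converges on $\A$. It is $P$-invariant, and $\log Z(x,t)=F(x)-t$. As the logarithm of a Laplace transform, $F$ is smooth with positive definite Hessian. It is superlinear, since the $\phi_j$ are dense. So $\Om_0=\{t>F(x)\}$ is round.

Let $\xi\in\partial\Om_0$ lie on the given line. The action of $P$ on $\partial\Om_0\smallsetminus\{p\}$ is free and proper. Using a cutoff function, replace $F$ very near $\xi$ by its Taylor polynomial of order $2$, and propagate this change by $P$. The change is $C^2$-small, so the Hessian stays positive. After a change of coordinates, $\xi=(0,0)$ and $\Om_0$ agrees near $\xi$ with $E=\{t>|x|^2\}$.

\emph{Step 2: the reflection.} For $\eps>0$, the reflection $\sigma(x,t)=(\eps x/t,\eps^2/t)$ preserves $E$, fixes $\{t=\eps\}$ pointwise, and exchanges $\xi$ and $p$. Define
\begin{gather*}
B_\eps=\{|x|\leq\tfrac12\sqrt\eps,\ |t|\leq\tfrac12\eps\},\qquad Q_\eps=\{|x|\leq2\sqrt\eps,\ |t|\leq4\eps\},\\
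B^*_\eps=\{\text{hyperplanes }t=a\cdot x+c:\ |a|\leq2\sqrt\eps,\ |c|\leq\eps\}.
\end{gather*}
Fix a small $\eps_0$. Let $S$ be the closure in $\RP^d$ of $(\Om_0\triangle E)\cup\bigcup_{\g\neq1}\g Q_{\eps_0}$. Let $S^*$ be the closure of $\bigcup_{\g\neq1}\g B^*_{\eps_0}$. As $\g\to\infty$, these translates tend to $p$ and to $\ker\theta$ respectively. By strict convexity of $\Om_0$, for $\eps_0$ small the set $S$ lies in $\{t>0\}\cup\{p\}$, and no hyperplane of $S^*$ contains $\xi$.

So $\sigma S$ lies in $\{|x|\leq C\eps,\ |t|\leq C\eps^2\}$, and $\sigma S^*$ lies in $\{|a|\leq C\eps,\ |c|\leq C\eps^2\}$. Fix $\eps$ small, and drop it from the notation. Then $\sigma S$ lies in the interior of $B$, and $\sigma S^*$ in the interior of $B^*$. Also $S\subset\{t>4\eps\}\cup\{p\}$, so the $P$-translates of $Q$ are disjoint.

A \emph{box of level $n$} is a set $wB$, where $w=\g_1\sigma\g_2\cdots\sigma\g_n$ with $\g_i\in P$ and $\g_2,\dots,\g_n\neq1$. Boxes of the same level are disjoint, and each box of level $n+1$ lies in one of level $n$. By Birkhoff's theorem \cite{Bir}, the maps $\sigma\g$ with $\g\neq1$ uniformly contract the Hilbert metrics of the interiors of $B$ and of $B^*$. So an infinite nested sequence of boxes $w_nB$ shrinks to a point, and $w_nB^*$ shrinks to a hyperplane.

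Let $\Lambda_\infty$ be the set of these points. It contains no nontrivial segment, because by connectedness a segment in $\Lambda_\infty$ lies in a single box of each level. Every point outside $\Lambda_\infty$ can be moved outside $PB$ by $\G$. Indeed, if $wB$ is the smallest box containing it, apply $\sigma w^{-1}$.

\emph{Step 3: a $\G$-invariant domain.} Define $\Om_{n+1}$ from $\Om_0$ by replacing the cap $\Om_0\cap\{t<\eps\}$ with $\sigma(\Om_n\cap\{t>\eps\})$, and likewise for the $P$-translates of the cap. By induction, $\Om_n$ is convex, lies in $\{t>0\}$, and agrees with $\Om_0$ outside $PB$. Indeed, $\Om_n\triangle E\subset B\cup S$, so the new cap agrees with the old one outside $B$. Then $\Om_{n+1}$ is connected with locally convex closure, hence convex.

Also by induction, $\Om_{n+1}\triangle\Om_n$ lies in the boxes of level $n+1$. So the indicator functions converge on the dense complement of $\Lambda_\infty$. Hence the convex sets $\Om_n$ converge to a properly convex domain $\Om$. It is $P$-invariant and agrees with $\Om_0$ outside $PB$. It satisfies $\Om\cap\{t<\eps\}=\sigma(\Om\cap\{t>\eps\})$, so it is $\G$-invariant.

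\emph{Step 4: roundness.} Outside $PB\cup\{p\}$, the boundary of $\Om$ is smooth with positive Hessian. Every vertical line meets $\Om$, and $\overline\Om\cap\ker\theta=\{p\}$. So $p$ is a $C^1$ point that lies on no boundary segment. By Step 2, a boundary segment must lie in $\Lambda_\infty$, so $\Om$ is strictly convex.

A supporting hyperplane at a point of $\partial\Om\cap B$ is the graph of an affine function. This function is at most $\eps$ on the ball $|x|\leq\sqrt\eps$, and it is nonnegative at a point with $|x|\leq\frac12\sqrt\eps$. So the hyperplane belongs to $B^*$. A supporting hyperplane at the point $\bigcap w_nB$ thus belongs to $\bigcap w_nB^*$, and it is unique. So $\Om$ is round.

\emph{Step 5: geometric finiteness.} Let $o=(0,\eps)$, which is fixed by $\sigma$. Every element of $\G$ is of the form $w$ or $w\sigma$, with $w$ as in Step 2. We have $wo\in PB$ if $n\geq2$, and $\g o\in S$ if $\g\in P\smallsetminus\{1\}$. So only $1$ and $\sigma$ send $o$ close to $o$, and $\G$ is discrete.

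Moreover $\Lambda\subset PB\cup\{p\}$, so $\Lambda\subset\G p\cup\Lambda_\infty$ by Step 2. The set $\Lambda$ contains the infinite orbit $P\xi$. Elements outside $P$ send $p$ into $PB$, so the stabiliser of $p$ is $P$. It acts properly and cocompactly on $\Lambda\smallsetminus\{p\}\subset PB$.

Finally let $\zeta=\bigcap w_nB$ be a point of $\Lambda$. For $n\geq2$ we have $w_n^{-1}\zeta\in B$ and $w_n^{-1}o\in S$. The compact sets $B$ and $S$ are disjoint. So by strict convexity, the rays $w_n^{-1}[o,\zeta)$ all meet a fixed compact subset of $\Om$. Thus $\zeta$ is conical.
\end{proof}

\end{document}
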